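# Normalizable singular spinor fields in torsional, Lorentz-violating backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the massive Dirac equation with all constant torsion couplings of mass dimension four, and ask which singular Lounesto classes contain smooth normalizable solutions. Without the tensor coupling $H$, every such solution is a Majorana field up to a trivial phase, so flag-dipoles are excluded. A generic $H$ excludes all singular solutions. Apart from a degenerate family with $H$ at least as large as the mass, flagpole solutions exist if and only if either $H=0$, or $H$ is null and the axial coupling vanishes. These results are exact in the couplings. We also show that flagpoles do respond to minimally coupled torsion, and that an inhomogeneous axial torsion can trap a normalizable massive flag-dipole.

## I. Introduction

A spinor field describing a particle must solve a field equation and carry finite probability. The Lounesto classification [1] involves neither requirement. It sorts spinors by their bilinear covariants into three regular classes and three singular ones: flag-dipoles, flagpoles and dipoles. Majorana spinors are flagpoles and Weyl spinors are dipoles, while flag-dipoles have no equally familiar representative. The singular spinors form a quadratic cone, so a linear evolution need not keep a field among them.

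A background torsion acts on fermions like the coefficients for Lorentz violation of the Standard Model Extension [2,3]. Ferrari, Neto and da Rocha [4] evaluated the torsion couplings of mass dimension four on singular spinors. Since the axial current of a flagpole vanishes, they concluded that flagpoles admit no minimal coupling to torsion, a conclusion also drawn in [5]. They further argued that singular spinors are less sensitive to Lorentz violation. Such arguments concern the value of a term in the Lagrangian. They show that a flagpole is not a source of axial torsion, but leave open whether singular solutions exist in a given background and how they respond to it.

On the dynamical side, the field equations of singular spinors are known in polar form [6], and particular solutions have been found [5,7]. Recently Fabbri [8] obtained flag-dipole solutions of the free massive equation, with exponentially growing density. He asked whether flag-dipoles can be realized physically and, if not, why their limiting cases can. Tausk and Tumulka [9] proved that a generic solution is singular at most on a set of codimension two, which does not identify the solutions that are singular everywhere. We are not aware of an earlier classification of the normalizable ones, even for the free equation.

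Our goal is to provide one for the couplings considered in [4]. Two earlier ideas enter the proof. The first is that a flagpole is a Majorana spinor up to a local phase, which splits the Dirac equation in two, as used by Akhmeteli [10]. The second is that lightlike flow lines of a massive field curl into helices, and so are slower than light on average. This was observed in examples by Colin [11]; see also the heuristic asymptotics in [12].

Section II fixes the setup and states the classification. Section III reduces the late-time problem to finite sums of plane waves. Section IV completes the proof and draws the consequences for torsion. Section V lists what remains open. A property of the dispersion relation is proved in the Appendix.

## II. Singular spinors coupled to constant torsion

We use the signature $(+,-,-,-)$, write $X=(t,\mathbf x)$, and denote the Pauli matrices by $\boldsymbol\tau$. Spinors $\psi=(L,R)$ have commuting components, and

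$$\gamma^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \gamma^j=\begin{pmatrix}0&\tau^j\\-\tau^j&0\end{pmatrix},\qquad \gamma_5=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$

The bilinears $\sigma=\bar\psi\psi$, $\omega=i\bar\psi\gamma_5\psi$, $J^\mu=\bar\psi\gamma^\mu\psi$ and $K^\mu=\bar\psi\gamma^\mu\gamma_5\psi$ satisfy

$$\sigma+i\omega=2R^\dagger L,\qquad J=J_R+J_L,\qquad K=J_R-J_L,\qquad J^2=\sigma^2+\omega^2,$$

where $J_R=(R^\dagger R,R^\dagger\boldsymbol\tau R)$ and $J_L=(L^\dagger L,-L^\dagger\boldsymbol\tau L)$ are null. The components of $S^{\mu\nu}=\bar\psi\sigma^{\mu\nu}\psi$ are the real and imaginary parts of $2R^\dagger\boldsymbol\tau L$.

A nonzero spinor is singular when $R^\dagger L=0$. Then $J$ is null and $K=\eta J$ with $|\eta|\le1$. Flagpoles have $\eta=0$, dipoles have $|\eta|=1$, and flag-dipoles have $0<|\eta|<1$.

In the constant-torsion setting of [3,4], the couplings of mass dimension four lead to

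$$(i\not\partial-M)\psi=0,\qquad M=m+im_5\gamma_5+\not a+\gamma_5\not b+\mathcal H,\qquad \mathcal H=\tfrac12H_{\mu\nu}\sigma^{\mu\nu},\tag{1}$$

with real constant coefficients. The minimal coupling contributes to $b$. The other Lorentz-invariant couplings contribute to $a$ and $b$, and the Lorentz-violating ones to all five terms. Define

$$E^j=H_{0j},\quad B^j=\tfrac12\epsilon^{jkl}H_{kl},\quad \mathbf G=\mathbf B+i\mathbf E,\quad \hat m=m+im_5,\quad \kappa=\frac{\mathbf G\cdot\mathbf G}{\hat m^2}.$$

The complex number $\kappa$ is Lorentz invariant. A nonzero $H$ is null precisely when $\kappa=0$. For $a=0$ the Hamiltonian is

$$h(\mathbf p)=\begin{pmatrix}b^0-\boldsymbol\tau\cdot(\mathbf p-\mathbf b)&N\\N^\dagger&-b^0+\boldsymbol\tau\cdot(\mathbf p+\mathbf b)\end{pmatrix},\qquad N=\hat m+\mathbf G\cdot\boldsymbol\tau .\tag{2}$$

Since $\det N=\hat m^2(1-\kappa)$, the matrix $N$ is invertible when $\hat m\ne0$ and $\kappa\ne1$. This always holds if $|\mathbf G|<|\hat m|$ in some frame.

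Charge conjugation is $\psi^c=(-\varepsilon R^*,\varepsilon L^*)$, with $\varepsilon=i\tau^2$. It maps solutions of (1) to solutions with $(a,H)$ replaced by $(-a,-H)$, also for variable coefficients. A nonzero spinor is a flagpole exactly when $R$ is a unimodular multiple of $\varepsilon L^*$, that is, when $\psi^c=e^{2i\theta}\psi$ with $\theta$ real. It is a Majorana spinor when $\psi^c=\psi$.

By a *wave packet* we mean a nonzero smooth solution on Minkowski spacetime with $\int|\psi|^2d^3x<\infty$. By conservation of $J$, this integral is independent of time and frame. A wave packet is called singular, or a flagpole, if it has that property throughout $\Omega=\{\psi\ne0\}$.

**Theorem.** *Let $\hat m\neq0$ and $\kappa\ne1$.*

1. *If $H=0$, the singular wave packets are exactly the fields $e^{-i(a\cdot X+\theta_0)}\chi$, where $\theta_0$ is a real constant and $\chi=\chi^c$ is a wave packet of (1) with $a=0$. They exist for every $b$, and all of them are flagpoles.*
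2. *If $H\ne0$, and either $b\ne0$ or $\kappa\notin\mathbb R$, there is no singular wave packet. In fact, no wave packet satisfies $\int\sqrt{\sigma^2+\omega^2}\,d^3x\to0$ as $t\to\infty$.*
3. *If $H\ne0$, $b=0$ and $\kappa\in\mathbb R$, flagpole wave packets exist if and only if $\kappa=0$.*

The phase $e^{-ia\cdot X}$ removes $a$. A constant chiral rotation multiplies $N$ by a phase, commutes with charge conjugation, and preserves $J$, $K$ and $\kappa$. From now on we therefore take $a=0$, $m_5=0$ and $m>0$.

## III. From wave packets to finite sums of plane waves

For almost every $\mathbf p$, each eigenvalue $\mathcal E(\mathbf p)$ of (2) is locally analytic and of constant multiplicity. First-order perturbation theory then gives, for each of its eigenvectors $u$,

$$J(u)=|u|^2\,(1,\nabla\mathcal E).\tag{3}$$

The Appendix shows that $|\nabla\mathcal E|<1$ and that the Hessian $\mathcal E''$ is invertible, almost everywhere.

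The on-shell momenta $P=(\mathcal E,\mathbf p)$ with these properties form a semialgebraic set, on which $P\mapsto\mathbf v=\nabla\mathcal E$ is a semialgebraic local diffeomorphism. Hence each $\mathbf v$ has at most $r_0$ preimages, for some fixed $r_0$. Up to a null set, divide these momenta into countably many open pieces on which the map is injective, with inverses $P_j(\mathbf v)$. Let $\hat\psi_j$ be the corresponding orthogonal Fourier components of a normalizable solution. Set

$$\Psi_{\mathbf v}(X)=\sum_j u_j(\mathbf v)\,e^{-iP_j(\mathbf v)\cdot X},\qquad u_j=e^{-\frac{i\pi}{4}\operatorname{sgn}\mathcal E''}\,|\det\mathcal E''|^{-1/2}\,\hat\psi_j .$$

For each $\mathbf v$ this is a finite sum of plane-wave solutions, and $\sum_j\int|u_j|^2d^3v=\|\psi\|^2$. As $t\to\infty$,

$$\psi(t,\mathbf x)=t^{-3/2}\,\Psi_{\mathbf x/t}(t,\mathbf x)+o(1)\quad\text{in }L^2(d^3x).\tag{4}$$

For finitely many smooth, compactly supported $\hat\psi_j$, this is the stationary phase formula [13, Theorem 7.7.5]. It extends to all data by density, because the leading term has norm at most $\sqrt{r_0}\,\|\psi\|$. Since the $u_j$ vanish for $|\mathbf v|\ge1$, it follows that

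$$\int_{|\mathbf x|\ge t-D}|\psi|^2d^3x\to0\qquad\text{for every fixed }D.\tag{5}$$

**Lemma 1.** *Let $Q$ be a Hermitian form on $\mathbb C^4$. Then $\int|Q(\psi)|\,d^3x\to0$ as $t\to\infty$ if and only if $Q(\Psi_{\mathbf v})\equiv0$ for almost every $\mathbf v$.*

*Proof.* Applying (4) to the translate of $\psi$ by a four-vector $Y$ gives

$$\int|Q(\psi(X+Y))|\,d^3x=\int\big|Q\big(\Psi_{\mathbf v}((t,t\mathbf v)+Y)\big)\big|\,d^3v+o(1).$$

Sufficiency follows by taking $Y=0$. For necessity, integrate over $Y$ in a unit cube and use dominated convergence. For fixed $\mathbf v$, the expression inside the modulus on the right is a trigonometric polynomial in $Y$. Its frequencies and the moduli of its coefficients do not depend on $t$. By equivalence of norms in finite dimension, its $L^1$ norm on the cube stays bounded away from zero unless $Q(\Psi_{\mathbf v})\equiv0$. Fatou's lemma finishes the proof. ∎

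We shall also use the flow lines $\dot{\mathbf x}=\mathbf J/J^0$. For a conserved $C^1$ probability current with $|\mathbf J|\le J^0$, almost every flow line exists for all times, and the flow preserves the measure $J^0d^3x$ [14, Corollary 1]. Along a flow line, $t-|\mathbf x(t)|$ is nondecreasing. By (5), it tends to infinity on almost every line. We call complete lines with this property *slow*. Slow lines are dense in $\Omega$, and none of them is a straight null line.

Let us now determine when $\Psi_{\mathbf v}$ can be singular. For the rest of this section we work in the rest frame of $\mathbf v$. By (3), each nonzero amplitude has $\mathbf J=0$, so it has the form $u=(\xi,e^{i\beta}\xi)$. Put

$$\mathbf s=\frac{\xi^\dagger\boldsymbol\tau\xi}{|\xi|^2},\qquad \mathbf w_\beta=\mathbf b+\mathbf B\cos\beta-\mathbf E\sin\beta,\qquad \mathbf E_\beta=\mathbf E\cos\beta+\mathbf B\sin\beta .$$

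After dividing the second row of $hu=P^0u$ by $e^{i\beta}$, the sum and difference of the two rows read

$$(m\cos\beta+\boldsymbol\tau\cdot\mathbf w_\beta)\,\xi=P^0\xi,\qquad \big(b^0+im\sin\beta-\boldsymbol\tau\cdot(\mathbf p-i\mathbf E_\beta)\big)\,\xi=0 .$$

Taking components along $\xi$ and orthogonal to it, we obtain

$$\mathbf w_\beta\times\mathbf s=0,\qquad m\sin\beta+\mathbf s\cdot\mathbf E_\beta=0,\qquad P=\big(m\cos\beta+\mathbf s\cdot\mathbf w_\beta,\ b^0\mathbf s+\mathbf s\times\mathbf E_\beta\big).\tag{6}$$

In particular, $(\beta,\mathbf s)$ determines $P$.

Suppose that $\Psi_{\mathbf v}$ is singular and contains $r\ge1$ waves. The conditions $R^\dagger L=0=L^\dagger R$ become

$$\sum_{j,l}e^{-i\beta_l}\,\xi_l^\dagger\xi_j\,e^{-i(P_j-P_l)\cdot X}=0=\sum_{j,l}e^{i\beta_j}\,\xi_l^\dagger\xi_j\,e^{-i(P_j-P_l)\cdot X}.\tag{7}$$

Order the momenta as $P_1>\dots>P_r$ by a linear functional that separates them. The frequency $P_1-P_r$ occurs only once, so $\xi_r^\dagger\xi_1=0$. Thus

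$$r\ge2,\qquad \mathbf s_r=-\mathbf s_1.\tag{8}$$

For $H\neq0$ we may discard a null set of velocities, as follows. Let $T$ be the Maxwell stress tensor of $H$, which is nonzero and traceless, and let $V$ be the four-velocity of $\mathbf v$. The Poynting vector $\mathbf E\times\mathbf B$ vanishes when $V$ is an eigenvector of $T$. It is orthogonal to $\mathbf b$ when

$$(b\cdot TV)(V\cdot V)=(b\cdot V)(V\cdot TV).$$

Both conditions are homogeneous and polynomial, so each either fails for almost every $\mathbf v$ or holds for all $V\in\mathbb R^4$. If the first holds identically, then $T\propto1$. If $b\ne0$ and the second holds identically, then $V\cdot TV=0$ on the light cone, and again $T\propto1$. This is impossible. So for almost every $\mathbf v$ the vectors $\mathbf B,\mathbf E$ are independent. If $b\ne0$, we may also assume that $\mathbf b,\mathbf B,\mathbf E$ are independent and that $b^0\ne0$.

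We consider three cases.

**(a) $H\ne0$ and $b\ne0$.** Here $\mathbf w_\beta\ne0$, and its direction up to sign determines $\beta$ modulo $2\pi$. Hence two distinct waves have parallel or antiparallel spins if and only if they have the same $\beta$. Call them partners in that case. By (6), each wave has at most one partner, and partners satisfy

$$\mathbf s_l=-\mathbf s_j,\qquad\sin\beta=0,\qquad P_j+P_l=(2m\cos\beta,\mathbf 0).$$

Moreover, $\xi_l^\dagger\xi_j=0$ only for partners.

By (8), waves $1$ and $r$ are partners. If $r=2$, the constant term of (7) is $\pm(|\xi_1|^2+|\xi_2|^2)\ne0$, a contradiction.

If $r\ge3$, both $\xi_{r-1}^\dagger\xi_1$ and $\xi_r^\dagger\xi_2$ are nonzero. The second highest frequency can come only from these two pairs, so they must cancel. This requires $P_2+P_{r-1}=P_1+P_r$. Cancellation in both sums of (7) also requires $e^{i(\beta_2-\beta_{r-1})}=e^{i(\beta_1-\beta_r)}=1$.

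For $r=3$ we get $\mathbf p_2=0$, which contradicts $\mathbf s_2\cdot\mathbf p_2=b^0\ne0$. For $r\ge4$, waves $2$ and $r-1$ are partners, and the momentum relation gives $\beta_2=\beta_1$. Four waves then share one value of $\beta$, which is impossible.

**(b) $H\ne0$, $b=0$ and $\kappa\notin\mathbb R$.** Now $\mathbf B\cdot\mathbf E\ne0$. Since $\mathbf B$ and $\mathbf E$ are independent, (8) forces $\beta_r=\beta_1$ modulo $\pi$. The second equation of (6), applied to both waves, gives $\sin\beta_1=0=\mathbf s_1\cdot\mathbf E$. The first gives $\mathbf s_1\parallel\mathbf B$. Thus $\mathbf B\cdot\mathbf E=0$, a contradiction.

In cases (a) and (b), therefore, a singular $\Psi_{\mathbf v}$ must vanish for almost every $\mathbf v$. Lemma 1, applied to $\sigma$ and $\omega$, proves part 2 of the Theorem.

**(c) $H=0$.** Equation (6) gives $\sin\beta=0$. If $b\ne0$, then $\mathbf b\ne0$ for all but at most one $\mathbf v$, and $\mathbf s=\pm\hat{\mathbf b}$. Collecting the waves,

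$$L=U(\xi_+e^{-imt}+\xi_-e^{imt}),\qquad R=U(\xi_+e^{-imt}-\xi_-e^{imt}).$$

Here $\xi_\pm$ are constant, and $U=\exp[-i(|\mathbf b|t-b^0\hat{\mathbf b}\cdot\mathbf x)\,\boldsymbol\tau\cdot\hat{\mathbf b}]$ is unitary. For $b=0$ the same holds with $U=1$. Hence

$$\omega=4\operatorname{Im}(\xi_+^\dagger\xi_-e^{2imt}),\qquad K^0=-4\operatorname{Re}(\xi_+^\dagger\xi_-e^{2imt}).$$

A singular $\Psi_{\mathbf v}$ therefore has $K^0=0$. Since $K=\eta J$, it has $K=0$ in every frame. Using Lemma 1 in both directions, we find that every singular wave packet with $H=0$ obeys

$$\int|K^0|\,d^3x\to0\qquad(t\to\infty).\tag{9}$$

## IV. Singular wave packets and their response to torsion

We begin with an observation valid for all $b$ and $H$. Let $\psi$ be a flagpole solution, so that $\psi^c=e^{2i\theta}\psi$ on $\Omega$. The phase $\theta$ is locally smooth, and $k=d\theta$ is defined on all of $\Omega$. The Majorana field $\chi=e^{i\theta}\psi$ solves (1) with $a=-k$. Adding and subtracting the charge-conjugate equation gives

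$$(i\not\partial-m-\gamma_5\not b)\chi=0,\qquad(\not k-\mathcal H)\psi=0.\tag{10}$$

Differentiate the second equation and multiply by $\bar\psi$, using $\bar\psi(\not k-\mathcal H)=0$. This gives $J^\nu\partial_\mu k_\nu=0$. Since $k$ is closed,

$$J^\nu\partial_\nu k_\mu=0.\tag{11}$$

Thus $k$ is constant along flow lines.

### A. Vanishing tensor coupling

Let $H=0$. Charge conjugation then commutes with the evolution, so smooth normalizable Majorana data give Majorana wave packets.

Conversely, let $\psi$ be any singular wave packet. We have $\partial\cdot J=0$ and $\partial\cdot K=2m\omega=0$, so the ratio $\eta$ in $K=\eta J$ is constant along flow lines. Consequently

$$\int|K^0|\,d^3x=\int|\eta|\,J^0d^3x$$

does not depend on time. By (9) it vanishes, and $\psi$ is a flagpole.

Equation (10) now gives $\not k\psi=0$. Where $k\ne0$, this makes $k$ null and $J$ parallel to $k$. By (11), the flow line is then a straight null line. Hence $k=0$ on every slow line, and by density on all of $\Omega$. So $\theta$ is locally constant.

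Since $\Omega$ might be disconnected, it remains to show that one phase serves everywhere. Take a slow line $\Gamma(t)=(t,\mathbf x(t))$, on which $\theta=\theta_0$. The field $\phi=\psi^c-e^{2i\theta_0}\psi$ is a normalizable solution, and the interior $O$ of its zero set contains $\Gamma$.

We use Holmgren's theorem in the following form [13, Theorem 8.6.8]. Let $O_1\subset O_2$ be open convex sets such that every characteristic hyperplane of a constant-coefficient operator that meets $O_2$ also meets $O_1$. Then a solution in $O_2$ that vanishes in $O_1$ vanishes in $O_2$.

Each component of $\phi$ is annihilated by $\det(i\not\partial-M)$, whose principal part is $\Box^2$. The characteristic hyperplanes are thus the null ones. A null hyperplane meeting an open double cone also meets its axis. Therefore, if $O$ contains a closed timelike segment, it contains the open double cone with the same endpoints.

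Choose $Y$ just to the past of $\Gamma(0)$, so that the timelike segment $[Y,\Gamma(0)]$ lies in $O$. All the segments $[Y,\Gamma(t)]$ with $t\ge0$ are timelike, and we claim that they lie in $O$. This condition is open in $t$. If it holds for all $t<t_1$, the corresponding double cones cover the interior of $[Y,\Gamma(t_1)]$, whose endpoints are also in $O$. This proves the claim.

Since $t-|\mathbf x(t)|\to\infty$, these double cones exhaust the future cone of $Y$. Thus $\phi$ vanishes on that cone, and (5), applied to $\phi$, gives $\|\phi\|=0$. This proves part 1.

### B. The exceptional tensor couplings

Let $b=0$, $H\ne0$ and $\kappa\in\mathbb R$.

Suppose first that $\kappa=0$. After a rotation, $\mathbf G=g(1,i,0)$ with $g>0$. For the constant vector $k=g(1,0,0,1)$,

$$\gamma^0(\not k-\mathcal H)\psi=2g\,(L_1-R_2,\;0,\;0,\;R_2-L_1)^{T}.$$

So $e^{-ik\cdot X}\chi$ solves (1) whenever $\chi$ is a free solution with $L_1=R_2$.

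This one linear condition selects a line in each two-dimensional positive-energy eigenspace of the free Hamiltonian, smoothly in $\mathbf p$ near $0$. Superposing these modes gives a free wave packet $\chi_+$ with $L_1=R_2$. Charge conjugation preserves the condition, because $L_1^c-R_2^c=(L_1-R_2)^*$. Hence

$$\psi=e^{-ik\cdot X}(\chi_++\chi_+^c)$$

is a flagpole wave packet. It is nonzero because $\chi_+$ and $\chi_+^c$ have frequencies of opposite sign.

Now let $\kappa\ne0$, and suppose that a flagpole wave packet exists. Choose a frame with coordinates $(t,x,y,z)$ in which $\mathbf G=(0,0,g)$, with $g$ real or purely imaginary.

Along a flow line, $\psi$ stays in the fixed space $\ker(\not k-\mathcal H)$. If this space is one-dimensional, the line is straight. By density of the slow lines, the kernel therefore has dimension at least two throughout $\Omega$. Eliminating $R$ from (10) shows that this happens exactly when

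$$(k^0-\boldsymbol\tau\cdot\mathbf k)\,\tau^3\,(k^0+\boldsymbol\tau\cdot\mathbf k)=|g|^2\tau^3 .$$

The left side equals $\big((k^0)^2-(k^3)^2+\mathbf k_\perp^2\big)\tau^3-2k^3\,\boldsymbol\tau\cdot\mathbf k_\perp+2ik^0\,\boldsymbol\tau\cdot(\hat{\mathbf z}\times\mathbf k_\perp)$. So $k$ lies on a circle or on a hyperbola:

$$\{k^0=k^3=0,\ |\mathbf k_\perp|=|g|\}\qquad\text{or}\qquad\{\mathbf k_\perp=0,\ (k^0)^2-(k^3)^2=|g|^2\}.$$

Let $n$ be the unit tangent to this curve at $k$, so that $n^2=-1$ and $n\cdot k=0$. The algebraic equation in (10) reads $\Pi\chi=\chi$, with $\Pi=\not k^{-1}\mathcal H$. Since $\mathcal H$ is $\pm i|g|\gamma^1\gamma^2$ or $\pm i|g|\gamma^0\gamma^3$, a suitable orientation of $n$ gives

$$\Pi=\gamma_5\not n\qquad\text{or}\qquad\Pi=i\not n.$$

In both cases $\Pi^2=1$. Also $J\cdot n=0$, because this real number equals $\bar\psi\gamma_5\psi$ or $-i\bar\psi\psi$, which are imaginary.

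The tensor $\partial_\mu k_\nu$ is symmetric and tangent to the curve, so it is proportional to $n_\mu n_\nu$. Write a prime for $n\cdot\partial$. Then $\partial_\mu n_\nu=-n_\mu n'_\nu$, so $\partial\cdot n=0$ and $\Pi$ is constant in the directions orthogonal to $n$.

Split $\not\partial=\not\partial_\perp-\not n\,(n\cdot\partial)$. The matrix $\gamma_5\not n$ commutes with $\not\partial_\perp$, while $i\not n$ anticommutes with it. Project the free equation in (10) with $1-\Pi$ in the first case and with $1+\Pi$ in the second. This gives

$$(1+\Pi)\chi'=-2m_*\chi,$$

where $m_*=0$ in the first case and $m_*=m$ in the second. Differentiating $\Pi\chi=\chi$ gives $(1-\Pi)\chi'=\Pi'\Pi\chi=\not n\not n'\chi$. Adding these and using $\theta'=n\cdot k=0$, we find

$$\psi'=\big(\tfrac12\not n\not n'-m_*\big)\psi .\tag{12}$$

Let $\Omega'$ be the set on which $k$ lies on the circle, or on one given branch of the hyperbola. It is a union of components of $\Omega$. We assume it is nonempty and derive a contradiction.

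*The circle.* Here $n=(0,\cos\varphi,\sin\varphi,0)$. Along its integral curves, (12) gives

$$\psi(s)=e^{-m_*s}\,e^{\frac12(\varphi(s)-\varphi(0))\gamma^1\gamma^2}\psi(0).$$

These curves never reach a zero of $\psi$. The flow of $n$ on $\Omega'$ is therefore complete, and it preserves area in each plane of constant $t$ and $z$. By Fubini's theorem, $\int_{\Omega'}|\psi|^2dx\,dy$ is finite and positive on some such plane. This integral equals $e^{-2m_*s}$ times itself, so $m_*=0$.

The flow then preserves the finite measure $|\psi|^2dx\,dy$. Poincaré recurrence provides a recurrent orbit, and in the plane such an orbit is periodic by Poincaré–Bendixson theory. The tangent of a simple closed curve turns through $\pm2\pi$. After one period $\psi$ therefore returns to $-\psi$, a contradiction.

*The hyperbola.* Here $n=\pm(\sinh\zeta,0,0,\cosh\zeta)$. Put $e=(\cosh\zeta,0,0,\sinh\zeta)$ and $\rho=J\cdot e>0$. Since $J\cdot n=0$, we have $(J^0,J^3)=\rho(\cosh\zeta,\sinh\zeta)$. Equation (12) gives $\rho'=-2m_*\rho$, all other terms being proportional to $J\cdot n$. Taking the divergence of $\rho n$, we get

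$$\partial_tJ^3+\partial_zJ^0=\mp\,2m_*\,J^0/\cosh\zeta .\tag{13}$$

Restrict $J$ to $\Omega'$ and extend it by zero. It remains $C^1$ and conserved, because it vanishes to second order at the zeros of $\psi$.

Suppose $m_*=m$. By (11), $\int J^0/\cosh\zeta\;d^3x$ is a positive constant. By (13), $|\int J^3d^3x|$ then grows linearly in time, contradicting $|J^3|\le J^0$.

Suppose $m_*=0$. Then (13) and current conservation show that $\int(J^0\pm J^3)\,dx\,dy$ are functions of $z\mp t$. They are nonnegative and not both zero. A fixed amount of probability thus stays within a bounded distance of $|z|=t$, contradicting (5).

Hence $\Omega$ is empty. This proves part 3 and completes the proof of the Theorem. Table I collects the results.

| Background | Flagpole wave packets | Other singular wave packets |
|---|---|---|
| $H=0$, any $b$ | Majorana fields, up to the phase in part 1 | none |
| $H\ne0$, $b\ne0$ | none | none |
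| $H\ne0$, $b=0$, $\kappa\notin\mathbb R$ | none | none |
| $H\ne0$, $b=0$, $\kappa=0$ | exist | not decided |
| $H\ne0$, $b=0$, $\kappa\in\mathbb R\setminus\{0\}$ | none | not decided |

*Table I. Singular wave packets of (1), for $\hat m\ne0$ and $\kappa\ne1$.*

### C. Flagpoles respond to the minimal coupling

The term $b\cdot K$ vanishes on flagpoles, but so does the mass term $m\sigma$. Both still act in the field equation. For example, with $H=0$ and $b=(0,0,0,b^3)$, there is the homogeneous Majorana solution

$$L=(e^{-i\nu t},e^{i\nu t}),\qquad R=(e^{-i\nu t},-e^{i\nu t}),\qquad\nu=m+b^3.$$

Its current $\mathbf J=-4(\cos2\nu t,\sin2\nu t,0)$ rotates at a rate that depends on the torsion at first order.

For wave packets more is true: *when $H=0$ and the mass is given, the bilinear $S$ of any one flagpole wave packet determines all four components of $b$.*

Indeed, suppose two such packets, in backgrounds $b$ and $\tilde b$, have the same $S$. By part 1 we may take both to be Majorana fields. For a Majorana spinor, $S$ determines $L\otimes L$. The two fields therefore agree on $\Omega$ up to a locally constant sign. Subtracting their equations gives $(b-\tilde b)_\mu\gamma^\mu\psi=0$. If $b\ne\tilde b$, every flow line is a straight null line, which contradicts the existence of slow lines.

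### D. Inhomogeneous torsion traps flag-dipoles

Part 1 needs a nonzero mass. For $m=0$, any normalizable Weyl solution $L$ gives a flag-dipole $(L,c\,\varepsilon L^*)$ for each constant $c$ with $|c|\ne0,1$.

It also needs a homogeneous background. Take $m>0$, $H=0$ and the static axial torsion

$$b^0=0,\qquad\mathbf b=(\partial_yW,-\partial_xW,0),$$

with $W(x,y)$ real. For $\psi=F(t-z)\,e^{-W}(0,f_1,f_2,0)^T$, where $f_1$ and $f_2$ depend on $x$ and $y$, the terms containing $W$ cancel. The field equation reduces to

$$(i\partial_x+\partial_y)f_1=-mf_2,\qquad(-i\partial_x+\partial_y)f_2=-mf_1 .$$

Hence

$$\psi=F(t-z)\,e^{-W}\big(0,\ \cosh(my+\tfrac{i\pi}6),\ -\sinh(my+\tfrac{i\pi}6),\ 0\big)^T\tag{14}$$

is an exact solution. It combines the hyperbolic profile of [8] with the Aharonov–Casher factor $e^{-W}$ [15].

We have $R^\dagger L=0$, $|f_2|^2\ge\frac14$ and $|f_1|^2-|f_2|^2=\frac12$. For Gaussian $F$, the field (14) is therefore a flag-dipole at every point. Choose

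$$W=\lambda\sqrt{m^{-2}+x^2+y^2},\qquad\lambda>m.$$

The torsion is then smooth and bounded by $\lambda$, and (14) is normalizable. The choice $W=0$ shows that normalizability cannot be dropped from part 1 either.

## V. Concluding remarks and outlook

The field equation reverses the selection rule suggested by the bilinears in [4]. The axial coupling vanishes on flagpoles, yet it is compatible with them and can be read off from their evolution. The tensor coupling does not vanish on them, and it excludes them unless it is null and the axial coupling is absent.

Part 1 also answers the question raised in [8] for free massive fields, if a physical field is taken to be smooth and normalizable. No flag-dipole qualifies, and the Majorana fields are the only singular ones that do. Equation (14) shows that a strong inhomogeneous torsion changes this answer.

Two cases remain open within (1). One is the degenerate family $\kappa=1$. The other concerns singular wave packets that are not everywhere flagpoles, in the last two rows of Table I. We have treated torsion as an external field, and have not considered derivative couplings, curvature or second quantization. Mass dimension one fields do not obey (1) and are not constrained by these results.

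## Appendix: Nondegeneracy of the dispersion relation

Let $\Delta(P)=\det(\not P-M)$, a real quartic polynomial with leading part $(P^2)^2$. Outside a proper algebraic set of momenta $\mathbf p$, its distinct roots $\mathcal E(\mathbf p)$ are analytic and have constant multiplicities. By analyticity, it suffices to show that neither $|\nabla\mathcal E|=1$ nor $\det\mathcal E''=0$ can hold on an open set.

*The group velocity.* Equation (3) gives $|\nabla\mathcal E|\le1$. Suppose that equality holds on an open set, and put $\ell=(1,\nabla\mathcal E)$. Every eigenvector $u=(L,R)$ is then singular, with $J_L$ and $J_R$ along $\ell$. So $\not\ell u=0$, and $L$ is confined to a line determined by $\ell$. Since $N$ is invertible, $L$ determines $R$, and the eigenvalue is simple.

Perturbation theory in $m$ gives $\partial_m\mathcal E=\bar uu/|u|^2=0$. Hence $\partial_m\Delta=0$ on this piece of the mass shell. Expanding $\partial_m\Delta=-\Delta\operatorname{tr}(\not P-M)^{-1}$ at large $P$ shows that it is a quadratic polynomial with leading part $-4mP^2$. Thus

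$$\partial_m\Delta=-4m\,[(P-q)^2-c]$$

for real constants $q^\mu$ and $c$. Comparing normals, $P-q$ is parallel to $\ell$. Therefore $(\not q-M)u=0$.

On the fixed space $\ker(\not q-M)$, the first row of (2) gives $R=AL$ with a constant matrix $A$. As $\mathbf p$ varies over an open set, so does the direction of $\mathbf p-\mathbf q$, and hence so does the line containing $L$. Thus $L^\dagger A^\dagger L=0$ on an open subset of $\mathbb C^2$, and $A=0$. The second row then gives $N^\dagger L=0$, so $u=0$. This is a contradiction.

*The Hessian.* Suppose that $\mathcal E''$ has constant rank $d<3$ on an open set where $|\nabla\mathcal E|<1$. We use a classical argument for developable hypersurfaces. Locally $\nabla\mathcal E=\mathbf f(y_1,\dots,y_d)$, where $y(\mathbf p)$ is a submersion and $\mathbf f$ is an immersion. The function $\mathbf p\cdot\nabla\mathcal E-\mathcal E$ has differential $\mathbf p\cdot d\mathbf f$, so it is a function $\Lambda(y)$, and

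$$\mathbf p\cdot\partial_i\mathbf f(y)=\partial_i\Lambda(y),\qquad i=1,\dots,d.$$

For fixed $y$ these are $d$ independent linear equations in $\mathbf p$. Each level set of $y$ is therefore an open piece of an affine space of dimension $3-d\ge1$.

Along a direction $\mathbf z\ne0$ in this space, $\nabla\mathcal E$ is constant and $\mathcal E$ is affine. So $\Delta$ vanishes on a line with direction $Z=(\mathbf z\cdot\nabla\mathcal E,\mathbf z)$. This forces $(Z^2)^2=0$. But $Z$ is spacelike because $|\nabla\mathcal E|<1$, a contradiction.
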